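\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}_N}
\newcommand{\TT}{\mathbf T^2}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nm}{{\mathcal N}}
\newcommand{\fs}{f^\#}
\newcommand{\Ex}{\mathbf E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Moments of matrix elements for the cat map]
{An elementary computation of the moments of matrix elements
for the quantum cat map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurlberg and Rudnick showed that the normalized Hecke matrix elements
of the quantum cat map have, in the limit, the variance and fourth
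moment of a weighted sum of traces of independent matrices in $SU(2)$.
We give a short elementary proof, for all smooth observables and for
split and inert primes alike. One change of variables turns the fourth
moment into a count of the points where two circles meet. Two
degenerate configurations give the main term, and the remainder is a
character sum in one variable, which we estimate directly. No
algebraic geometry is used.
\end{abstract}

\maketitle

\section{Introduction}

When a chaotic system is quantized, most diagonal matrix elements of an
observable lie close to its classical mean, and for a generic system
the deviations should be Gaussian \cite{EFKAMM}. Kurlberg and Rudnick
\cite{KR} found that the desymmetrized cat map behaves differently.
The purpose of this note is to give a simpler proof of their theorems.

The setting is as follows; details are in Section~\ref{sec:background}.
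Fix a hyperbolic matrix
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$
with $A\equiv I \bmod 2$, and a smooth real function $f$ on
$\TT=\R^2/\Z^2$. For a prime $N$, let $\psi_1,\dots,\psi_N$ be any
orthonormal basis of Hecke eigenfunctions in $\HN=L^2(\Z/N\Z)$. We are
concerned with the real numbers
$$
F_j=\sqrt N\Big(\langle \OPN(f)\psi_j,\psi_j\rangle-\int_{\TT}f\Big).
$$
Frequencies are row vectors, on which $A$ acts by $n\mapsto nA$. This
action preserves $\omega(m,n)=m_1n_2-m_2n_1$ and the quadratic
form\footnote{We write $Q$ as in \cite{KRR}. The formula in \cite{KR}
has $b$ and $c$ interchanged, which corresponds to the transposed
action on frequencies.}
$$
Q(n)=\omega(n,nA)=bn_1^2+(d-a)n_1n_2-cn_2^2 .
$$
Put
$$
\fs(\nu)=\sum_{Q(n)=\nu}(-1)^{n_1n_2}\widehat f(n),
\qquad
X_f=\sum_{\nu\ne0}\fs(\nu)\tr U_\nu ,
$$
with the $U_\nu$ independent and Haar distributed in $SU(2)$. The
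numbers $\fs(\nu)$ are real and decay rapidly. It is conjectured in
\cite{KR} that the $F_j$ converge in distribution to $X_f$, and the two
theorems of that paper confirm this for the second and fourth moments.

\begin{thm}\label{thm:2}
For primes $N\to\infty$,
$$
\frac1N\sum_{j=1}^N F_j^2\to \Ex(X_f^2)=\sum_{\nu\neq0}\fs(\nu)^2 .
$$
\end{thm}

\begin{thm}\label{thm:4}
For primes $N\to\infty$,
$$
\frac1N\sum_{j=1}^N F_j^4\to \Ex(X_f^4)
=3\Big(\sum_{\nu\ne0}\fs(\nu)^2\Big)^2-\sum_{\nu\ne0}\fs(\nu)^4 .
$$
\end{thm}

The values of the expectations follow from the fact that the first,
second and fourth moments of $\tr U_\nu$ are $0$, $1$ and $2$. (In the
arXiv text of \cite{KR}, to which we refer throughout, $\Ex(X_f^4)$ is
misprinted as $2\sum\fs(\nu)^4$. The missing cross terms are present in
the mixed moments of \cite[\S5.1]{KR}.)

The substantial result is Theorem~\ref{thm:4}. In \cite{KR} it is
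reduced to an exponential sum over quadrilaterals modulo $N$ with given
sides. The authors show that, up to rotation, these form an algebraic
set of dimension at most one. They then find, by an analysis of cases,
the components on which the phase is constant, and apply Bombieri's
bound \cite{Bo} to the others.

We keep their reduction, but evaluate the sum by a change of variables
(Lemma~\ref{lem:quad}). The whole main term appears at once. What is
left is a Fourier coefficient of the Legendre symbol of a quartic, and
this is small for \emph{every} quartic. Thus there is no dimension to
bound and there are no components to classify. The required estimate is
a case of Weil's classical bound, but a short argument by Stepanov's
method is enough, and we include it. We also replace the results on the
Weil representation quoted in \cite{KR} by a count of orbits. The proof
therefore uses nothing beyond the defining properties of the Hecke
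operators. It covers smooth $f$ and split primes, whereas \cite{KR}
restricts to trigonometric polynomials and gives the main count for
inert primes.

The relation behind our change of variables already occurs in
\cite[\S5.4]{KR}, where it is combined with the fact that two distinct
circles meet at most twice in order to bound level sets of the phase.
Our observation is that it computes these level sets. Later work has
gone further by expressing individual matrix elements as exponential
sums \cite{Ke,KRR} and by using Deligne's theory. Gurevich and Hadani
\cite{GH} proved that the $F_j$ are bounded, Rosenzweig \cite{Ro}
showed that their fifth moment tends to zero, and Katz
\cite[Ch.~14]{Ka} proved a Sato--Tate law for the sums that arise at
split primes. None of this is needed here.

\section{Background}\label{sec:background}

From now on $N$ is a large prime. In particular it does not divide
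$2b((a+d)^2-4)$, which is nonzero because $A$ is hyperbolic. Implied
constants depend at most on $A$ and $f$. We write $e(x)=e^{2\pi ix}$
and $\F=\Z/N\Z$. Let $\chi$ be the Legendre symbol, and let
$\theta(t)=e(\frac{N+1}{2}\cdot\frac tN)$, a nontrivial additive
character of $\F$.

\subsection{Observables}
As in \cite{cat1,KR}, $\OPN(f)=\sum_{n\in\Z^2}\widehat f(n)T_N(n)$,
where
$$
T_N(n)\psi(y)=e\Big(\frac{n_1n_2}{2N}+\frac{n_2y}N\Big)\psi(y+n_1).
$$
Following \cite{KR,Ke}, we use the unitary operators
$W(n)=(-1)^{n_1n_2}T_N(n)$, which depend only on $n \bmod N$. Let
$\tau=\frac1N\tr$ be the normalized trace. From
$W(n)\psi(y)=\theta(n_1n_2+2n_2y)\psi(y+n_1)$ one reads off that, for
$m,n\in\F^2$,
\begin{equation}\label{eq:W}
W(m)W(n)=\theta(\omega(m,n))W(m+n),\qquad \tau(W(n))=\one_{n=0}.
\end{equation}
In particular $W(n)^*=W(-n)$, and the $N^2$ operators $W(n)$ form an
orthogonal basis of the space of all operators on $\HN$.

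\subsection{Hecke operators}
Let $R=\F[A]$ be the algebra generated by $A$ modulo $N$, and let $C$
be the group of its elements of determinant one. Each $B\in C$ has a
unique lift modulo $2N$ that is congruent to $I$ modulo $2$. The
quantizations $U(B)$ of these lifts are the Hecke operators of
\cite{cat1}. They are commuting unitary operators satisfying the exact
Egorov identity
\begin{equation}\label{eq:egorov}
U(B)^{-1}W(n)U(B)=W(nB),
\end{equation}
and their joint eigenvectors are the Hecke eigenfunctions.

\subsection{The quadratic form as a norm}
Put $\delta=b^{-1}(A-\frac{a+d}2I)\in R$. It has trace zero, and
$\delta^2$ is the nonzero scalar $\Delta=((a+d)^2-4)/(4b^2)$. For
$z=u+v\delta\in R$ write
$$
\bar z=u-v\delta,\quad \re z=u,\quad \im z=v,\quad
\nm(z)=z\bar z=u^2-\Delta v^2=\det z.
$$
We identify $R$ with $\F^2$ by sending the matrix $z$ to its first row
$(u+\frac{a-d}{2b}v,\,v)$. Then $n\mapsto nB$ is multiplication in $R$,
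and
$$
\omega(m,n)=\im(\bar mn),\qquad Q(n)=\im(\bar nnA)=b\,\nm(n).
$$

If $\chi(\Delta)=-1$ (the inert case), $R$ is a field. If
$\chi(\Delta)=1$ (the split case), $R\cong\F\times\F$ and $\nm$ is the
product of the two coordinates. In both cases the \emph{circles}
$$
C_\alpha=\{z\in R:\nm(z)=\alpha\},\qquad \alpha\in\F^*,
$$
are the cosets of $C$ in $R^*$, and each has $h=N-\chi(\Delta)$ points.
A circle is a nondegenerate conic, so it meets a line at most twice.

\section{Averaging over circles}

For $\alpha\in\F^*$ consider the self-adjoint operator
$$
D_\alpha=\frac{\sqrt N}{h}\sum_{n\in C_\alpha}W(n).
$$
By \eqref{eq:egorov} it commutes with the Hecke operators, and so it
preserves their joint eigenspaces. The two lemmas of this section
correspond to those of \cite[\S3]{KR}. For the first we use the
standard device of computing the dimension of a commutant.

\begin{lem}\label{lem:mult}
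The joint eigenspaces of the Hecke operators are one-dimensional, apart
from a single two-dimensional space $E$ in the split case. On $E$ every
$D_\alpha$ has norm $O(1)$.
\end{lem}

\begin{proof}
Let $d_i$ be the dimensions of the joint eigenspaces, so that
$\sum d_i=N$. The operators commuting with all $U(B)$ form a space of
dimension $\sum d_i^2$. By \eqref{eq:egorov}, they are the linear
combinations of the $W(n)$ whose coefficients are constant on
$C$-orbits. The orbits are the $N-1$ circles, the origin and, in the
split case, the two axes $L,L'$ of $\F\times\F$ with the origin
removed. Hence $\sum d_i(d_i-1)$ is $0$ in the inert case and $2$ in
the split case. This proves the first claim.

In the split case, \eqref{eq:W} shows that $W$ restricts to a
representation of the additive group $L$, and that the projection
$\Pi=\frac1N\sum_{l\in L}W(l)$ onto its fixed vectors has trace one.
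Let $\phi$ be a unit vector in the range of $\Pi$, and define
$\Pi',\phi'$ in the same way from $L'$. Both projections commute with
the $U(B)$, so $\phi$ and $\phi'$ are Hecke eigenfunctions. Since
$$
|\langle\phi,\phi'\rangle|^2=\tr(\Pi\Pi')=1/N,
$$
they are neither orthogonal nor proportional, and therefore span $E$.

Let $n\in C_\alpha$. As $n\notin L$, we have
$\langle W(n)\phi,\phi\rangle=\tr(W(n)\Pi)=0$, and likewise for
$\phi'$. Writing $n=l+l'$ with $l\in L$ and $l'\in L'$, we also have
$$
|\langle W(n)\phi,\phi'\rangle|
=|\langle W(l)\phi,W(-l')\phi'\rangle|=N^{-1/2}.
$$
So the matrix elements of $D_\alpha$ in the nearly orthonormal basis
$\phi,\phi'$ have modulus at most $1$.
\end{proof}

The observable $f$ can now be replaced by the operator
$$
H=\sum_{0<|\nu|<N/2}\fs(\nu)D_{\nu/b}.
$$
Note that the indices $\nu/b$ are distinct elements of $\F^*$.

\begin{lem}\label{lem:trace}
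For $r=2$ and $r=4$,
$$
\frac1N\sum_{j=1}^NF_j^r=\tau(H^r)+O(N^{-1}).
$$
\end{lem}

\begin{proof}
By \eqref{eq:egorov}, the function
$n\mapsto\sqrt N\langle W(n)\psi_j,\psi_j\rangle$ is constant on
$C_\alpha$, where it must equal $\langle D_\alpha\psi_j,\psi_j\rangle$.
So the frequencies $n\in\Z^2$ with $0<|Q(n)|<N/2$ contribute exactly
$\langle H\psi_j,\psi_j\rangle$ to $F_j$. The discriminant $(a+d)^2-4$
of $Q$ is not a square, so all other nonzero frequencies have
$|Q(n)|>N/2$, and hence $|n|\gg\sqrt N$. Since $f$ is smooth,
$$
F_j=\langle H\psi_j,\psi_j\rangle+O(N^{-3}).
$$
Trivially $F_j\ll\sqrt N$, so
$F_j^r=\langle H\psi_j,\psi_j\rangle^r+O(N^{-1})$.

By Lemma~\ref{lem:mult}, each $\psi_j$ is an eigenvector of $H$, except
perhaps for two that span $E$, and $H$ has norm $O(1)$ on $E$. Thus
$\sum_j\langle H\psi_j,\psi_j\rangle^r=\tr(H^r)+O(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

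By \eqref{eq:W}, $\tau(D_\alpha D_\beta)=(N/h)\one_{\alpha=\beta}$.
Hence
$$
\tau(H^2)=\frac Nh\sum_{0<|\nu|<N/2}\fs(\nu)^2 ,
$$
and the theorem follows from Lemma~\ref{lem:trace}, since $h=N\pm1$.
\qed

\section{Proof of Theorem~\ref{thm:4}}

\subsection{Reduction to quadrilaterals}
The theorem is a consequence of the following estimate.

\begin{prop}\label{prop:four}
Uniformly for $\kappa,\lambda,\mu,\nu\in\F^*$,
$$
\tau(D_\kappa D_\lambda D_\mu D_\nu)
=\one_{\kappa=\lambda,\,\mu=\nu}+\one_{\{\kappa,\lambda\}=\{\mu,\nu\}}
+O(N^{-1/4}).
$$
\end{prop}

Indeed, expand $\tau(H^4)$ and let $N\to\infty$. The first term
contributes $(\sum\fs(\nu)^2)^2$, and the second contributes
$2(\sum\fs(\nu)^2)^2-\sum\fs(\nu)^4$. The errors add up to
$O(N^{-1/4})$, because $\sum|\fs(\nu)|$ converges.
Lemma~\ref{lem:trace} then gives Theorem~\ref{thm:4}.

It remains to prove the proposition. By a \emph{quadrilateral} we mean
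a quadruple
$(k,l,m,n)\in C_\kappa\times C_\lambda\times C_\mu\times C_\nu$ with
$k+l+m+n=0$. By \eqref{eq:W},
\begin{equation}\label{eq:S}
\tau(D_\kappa D_\lambda D_\mu D_\nu)=\frac{N^2}{h^4}\,S,
\qquad
S=\sum_{\text{quadrilaterals}}\theta\big(\omega(k,l)+\omega(m,n)\big).
\end{equation}
We first express $S$ as a sum in one variable, and then bound that sum.

\subsection{Counting quadrilaterals}
We need the familiar formula for the number of points common to two
circles, which is a form of Heron's formula. For $\alpha,\beta\in\F^*$
let
$$
r_{\alpha,\beta}(z)=\#\{(x,y)\in C_\alpha\times C_\beta: x+y=z\}.
$$

\begin{lem}\label{lem:circles}
We have $r_{\alpha,\beta}(0)=h\one_{\alpha=\beta}$, and
$r_{\alpha,\beta}(z)\le2$ for $z\ne0$. If $\nm(z)\neq0$, then
$$
r_{\alpha,\beta}(z)
=1+\chi(\Delta)\,\chi\big((\nm(z)-\alpha-\beta)^2-4\alpha\beta\big).
$$
\end{lem}

\begin{proof}
The case $z=0$ is clear. Otherwise we are counting the $x\in C_\alpha$
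on the line $\re(\bar zx)=u$, where $2u=\nm(z)+\alpha-\beta$, and there
are at most two. If $\nm(z)\ne0$, then $\bar z$ is invertible, and we
may substitute $\bar zx=u+v\delta$. The condition $x\in C_\alpha$
becomes
$$
4\Delta v^2=4u^2-4\alpha\nm(z)=(\nm(z)-\alpha-\beta)^2-4\alpha\beta,
$$
and we count the solutions $v$.
\end{proof}

The next lemma is the main step. Put $K=(\mu+\nu-\kappa-\lambda)/2$ and
$$
P(w)=(K^2-\Delta w^2-\kappa\lambda-\mu\nu)^2-4\kappa\lambda\mu\nu .
$$

\begin{lem}\label{lem:quad}
We have
$$
S=h^2\big(\one_{\kappa=\lambda,\,\mu=\nu}
+\one_{\{\kappa,\lambda\}=\{\mu,\nu\}}\big)
+h\chi(\Delta)\sum_{w\in\F}\chi(P(w))\theta(w)+O(N).
$$
\end{lem}

\begin{proof}
To a quadrilateral we attach the pair
$$
x=\bar kl\in C_{\kappa\lambda},\qquad y=-m\bar n\in C_{\mu\nu}.
$$
Its term in $S$ is then $\theta(\im(x+y))$. The norm $t$ of its
diagonal $s=k+l=-(m+n)$ can be computed in two ways:
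\begin{equation}\label{eq:t}
t=\kappa+\lambda+2\re x=\mu+\nu-2\re y .
\end{equation}
Hence $\re(x+y)=K$.

Conversely, take $(x,y)\in C_{\kappa\lambda}\times C_{\mu\nu}$ with
$\re(x+y)=K$, define $t$ by \eqref{eq:t}, and suppose that $t\ne0$. We
claim that this pair comes from exactly $h$ quadrilaterals. We must
have $l=kx/\kappa$ and $n=-m\bar y/\mu$, so the condition $k+l+m+n=0$
reads
$$
k\,(1+x/\kappa)=-m\,(1-\bar y/\mu).
$$
The two factors in parentheses have the nonzero norms $t/\kappa$ and
$t/\mu$. So each $k\in C_\kappa$ determines exactly one $m$, and this
$m$ lies on $C_\mu$. Then $l\in C_\lambda$ and $n\in C_\nu$, which
proves the claim.

Now consider $t=0$. There are at most four such pairs $(x,y)$, since
\eqref{eq:t} fixes $\re x$ and $\re y$. The quadrilaterals with $s=0$
number $h^2\one_{\kappa=\lambda,\,\mu=\nu}$, and each contributes $1$
to $S$. There are fewer than $2N$ other $s$ of norm zero, and each is
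the diagonal of $r_{\kappa,\lambda}(s)\,r_{\mu,\nu}(-s)\le4$
quadrilaterals. Grouping the pairs by the value of $x+y=K+w\delta$, we
obtain
$$
S=h^2\one_{\kappa=\lambda,\,\mu=\nu}
+h\sum_{w\in\F}r_{\kappa\lambda,\mu\nu}(K+w\delta)\,\theta(w)+O(N).
$$

By Lemma~\ref{lem:circles}, the coefficient of $\theta(w)$ in this sum
is $1+\chi(\Delta)\chi(P(w))$, except for the at most two $w$ with
$K^2=\Delta w^2$. For those it is at most $2$, unless $w=K=0$ and
$\kappa\lambda=\mu\nu$, when it is $h$. The conditions $K=0$ and
$\kappa\lambda=\mu\nu$ say that $\kappa,\lambda$ have the same sum and
product as $\mu,\nu$, that is, $\{\kappa,\lambda\}=\{\mu,\nu\}$. Since
$\sum_w\theta(w)=0$, the lemma follows.
\end{proof}

\subsection{A character sum in one variable}

\begin{lem}\label{lem:char}
For every $P\in\F[X]$ of degree four,
$$
\sum_{w\in\F}\chi(P(w))\theta(w)\ll N^{3/4}.
$$
\end{lem}

Weil's theorem \cite{We} bounds this sum by $4\sqrt N$, and a reader
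content to quote it may pass to Section~\ref{sec:conclusion}. The proof
below uses van der Corput's differencing, followed by Stepanov's
argument \cite{St} in the form found in \cite[Ch.~I]{Sch} and
\cite[Ch.~11]{IK}.

\begin{proof}
Let $Z$ be the set of roots of odd multiplicity of $P$ in an algebraic
closure. If $Z$ is empty, then $\chi(P(w))$ is constant outside at most
two points, and the sum is $O(1)$. Otherwise we write its squared
modulus as
$$
\sum_{s\in\F}\theta(s)\sum_{w\in\F}\chi\big(P(w+s)P(w)\big).
$$
The term $s=0$ is at most $N$. For $s\ne0$ we have $Z-s\neq Z$, because
$0<|Z|<N$, so $P(X+s)P(X)$ has a root of odd multiplicity. It therefore
suffices to prove that $\sum_w\chi(g(w))\ll\sqrt N$ for every
$g\in\F[X]$ of degree $8$ with such a root. As $g$ has at most $8$
zeros, this will follow if we show, for both signs $\epsilon=\pm1$, that
\begin{equation}\label{eq:step}
\#\{w\in\F:g(w)^q=\epsilon\}\le N/2+O(\sqrt N),\qquad q=(N-1)/2.
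\end{equation}

After a translation we may assume that $g(0)\neq0$. Put
$M=\lfloor\sqrt N\rfloor$ and $J=\lceil M/2\rceil+9$, and consider
$$
\Phi=g^M\sum_{0\le j<J}(u_j+v_jg^q)X^{jN},
$$
where $u_j,v_j\in\F[X]$ have degree at most $q-4$ and are not all zero.
Then $\Phi\ne0$. For otherwise the first nonzero pair $(u_j,v_j)$ would
satisfy $u_j\equiv-v_jg^q \bmod X^N$, whence
$$
u_j^2g\equiv v_j^2g^N\equiv v_j^2g(0) \pmod{X^N}.
$$
The two outer terms have degree less than $N$, so they would be equal.
This is impossible, since $g$ has a root of odd multiplicity.

The derivative of $X^N$ is zero, so for $0\le i<M$ we have
$$
\Phi^{(i)}=g^{M-i}\sum_{0\le j<J}(u_{ij}+v_{ij}g^q)X^{jN},
$$
where $u_{ij},v_{ij}$ depend linearly on $u_j,v_j$ and have degree at
most $q-4+7i$. We now require that
$$
\sum_{0\le j<J}(u_{ij}+\epsilon v_{ij})X^j=0\qquad(0\le i<M).
$$
These are at most $M(q+7M+J)\le MN/2+8N$ homogeneous linear equations
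in $J(N-7)\ge MN/2+9N-7J$ unknown coefficients, so for large $N$ they
have a nonzero solution. Since $w^N=w$ on $\F$ and $M<N$, the resulting
$\Phi$ vanishes to order at least $M$ at every $w$ counted in
\eqref{eq:step}. As $\deg\Phi\le MN/2+O(N)$, this proves
\eqref{eq:step}.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
The polynomial $P$ of Lemma~\ref{lem:quad} has degree four, with
leading coefficient $\Delta^2$, whatever the values of
$\kappa,\lambda,\mu,\nu$. Lemmas~\ref{lem:quad} and~\ref{lem:char}
therefore give
$$
S=h^2\big(\one_{\kappa=\lambda,\,\mu=\nu}
+\one_{\{\kappa,\lambda\}=\{\mu,\nu\}}\big)+O(N^{7/4}).
$$
Inserting this in \eqref{eq:S} proves Proposition~\ref{prop:four}, and
with it Theorem~\ref{thm:4}. \qed

\section{Discussion}

\subsection{Error terms and mixed moments}
The proof gives an error $O(N^{-1})$ in Theorem~\ref{thm:2} and
$O(N^{-1/4})$ in Theorem~\ref{thm:4}. With Weil's bound in place of
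Lemma~\ref{lem:char}, the error in Proposition~\ref{prop:four} and
Theorem~\ref{thm:4} becomes $O(N^{-1/2})$. By Lemma~\ref{lem:mult}, the
proposition also gives the mixed fourth moments of the normalized
matrix elements $\langle D_\alpha\psi_j,\psi_j\rangle$, uniformly in
all four parameters.

\subsection{Comparison with Euclidean geometry}
Replace $R$ by the complex numbers, so that $\Delta=-1$. Then
$\kappa,\lambda,\mu,\nu$ are the squared sides of a plane
quadrilateral, and $w$ is twice its signed area. The identity
$K^2+w^2=|x+y|^2$ is Bretschneider's formula for that area, and the
largest root of $P$ is twice Brahmagupta's expression for the area of a
cyclic quadrilateral. Lemma~\ref{lem:quad} is the counterpart of these
formulas modulo $N$. Its two main terms come from the two ways in which
a quadrilateral with fixed sides can flex while its area stays zero:
either $k+l=0$ or $x+y=0$.

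\begin{thebibliography}{99}

\bibitem{Bo} E.~Bombieri, On exponential sums in finite fields,
\emph{Amer. J. Math.} 88 (1966), 71--105.

\bibitem{EFKAMM} B.~Eckhardt, S.~Fishman, J.~Keating, O.~Agam, J.~Main
and K.~M\"uller, Approach to ergodicity in quantum wave functions,
\emph{Phys. Rev. E} 52 (1995), 5893--5903.

\bibitem{GH} S.~Gurevich and R.~Hadani, Proof of the Kurlberg--Rudnick
rate conjecture, \emph{Ann. of Math.} 174 (2011), 1--54.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Ka} N.~M. Katz, \emph{Convolution and Equidistribution:
Sato--Tate Theorems for Finite-Field Mellin Transforms}, Ann. of Math.
Studies 180, Princeton, 2012.

\bibitem{Ke} D.~Kelmer, Arithmetic quantum unique ergodicity for
symplectic linear maps of the multidimensional torus,
\emph{Ann. of Math.} 171 (2010), 815--879.

\bibitem{KRR} P.~Kurlberg, L.~Rosenzweig and Z.~Rudnick, Matrix
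elements for the quantum cat map: fluctuations in short windows,
\emph{Nonlinearity} 20 (2007), 2289--2304.

\bibitem{cat1} P.~Kurlberg and Z.~Rudnick, Hecke theory and
equidistribution for the quantization of linear maps of the torus,
\emph{Duke Math. J.} 103 (2000), 47--77.

\bibitem{KR} P.~Kurlberg and Z.~Rudnick, On the distribution of matrix
elements for the quantum cat map, \emph{Ann. of Math.} 161 (2005),
489--507; arXiv:math/0302277.

\bibitem{Ro} L.~Rosenzweig, On the fluctuations of matrix elements of
the quantum cat map, arXiv:0909.1410.

\bibitem{Sch} W.~M. Schmidt, \emph{Equations over Finite Fields: An
Elementary Approach}, Lecture Notes in Math. 536, Springer, 1976.

\bibitem{St} S.~A. Stepanov, The number of points of a hyperelliptic
curve over a finite prime field, \emph{Izv. Akad. Nauk SSSR Ser. Mat.}
33 (1969), 1171--1181.

\bibitem{We} A.~Weil, On some exponential sums, \emph{Proc. Nat. Acad.
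Sci. U.S.A.} 34 (1948), 204--207.

\end{thebibliography}

\end{document}
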